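\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\area}{area}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Sf}{\mathbf{S}^{\mathfrak f}}
\newcommand{\Mf}{\mathbf{M}^{\mathfrak f}}
\newcommand{\Af}{\mathbf{A}^{\mathfrak f}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\wt}{\widetilde}

\title[Grid diagrams in lens spaces: a short proof]{A short proof that grid diagrams compute knot Floer homology in lens spaces}
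\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Grigsby and Hedden showed that the knot Floer complex of a knot in a lens space, with its three gradings, can be read off from a twisted grid diagram. Their proof lifts the knot to a link in $S^3$ and relies on the grid theory there and on the behavior of Floer gradings under covers. We give a shorter proof which needs neither. One formula produces a rational domain between any two generators, $p$ explicit generators fix the $\Spinc$ and Maslov gradings together, and a symmetry fixes the Alexander grading.
\end{abstract}

\maketitle

\section{Introduction}

The differential of a knot Floer complex counts holomorphic disks. For knots in $S^3$, Manolescu, Ozsv\'ath and Sarkar \cite{MOS} replaced this count by a count of rectangles in a toroidal grid, and \cite{MOST} gave closed formulas for the gradings. Lens spaces also have Heegaard tori, and Baker, Grigsby and Hedden, with the Berge conjecture in view, extended the description to them. Our purpose is to give a simpler proof of their theorem, including its explicit grading formulas. The notation is explained in Section~\ref{sec:comb}.

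\begin{theorem}[\cite{BGH}]\label{thm:main}
Every oriented knot $K\subset L(p,q)$ is isotopic to a knot in grid position, and so has a twisted toroidal grid diagram $G_K$. For any such diagram, the complex $(C^-(G_K),\partial^-)$, graded by $\Sp$ and $\M$ and filtered by $\A$, has the filtered chain homotopy type of $CF^-(L(p,q),K)$ over $\Z_2[U]$.
\end{theorem}

In \cite{BGH} the differential comes from the theory of nice diagrams \cite{SW}, and most of the effort goes into the gradings. The $\Spinc$ grading is found by an intersection count. For the other two, $K$ is lifted to a link in $S^3$. The grading theorems of \cite{MOS,MOST} for links are applied there, and the results are carried back by the covering theorem of Lee and Lipshitz \cite{LL} and an analogue for the Alexander grading \cite{Ni}. Celoria \cite{Ce} and Tripp \cite{Tr} have since developed the combinatorial theory on its own terms, but we know of no other proof that it agrees with the holomorphic one.

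The proof below uses no Floer homology of covers or of links. It does not assume the theorem for $S^3$, or the classification of disks in nice diagrams. Covers are used in \cite{BGH} to compare generators in different $\Spinc$ structures. We avoid that comparison by exhibiting a generator of known Maslov grading in \emph{every} $\Spinc$ structure. Any other generator is joined to one of these by an ordinary domain, and both $\Sp$ and $\M$ can be checked on that domain. The check for $\M$ takes a few lines, because the bilinear form which defines $\M$ is, after a small change, itself the multiplicity function of a domain.

\begin{remark}
Several ingredients are borrowed. The existence of grid diagrams is the classical staircase argument (see \cite{Cr,BGH}). The handleslides in Lemma~\ref{lem:floer} are those applied to a single generator in \cite{MOS,BGH}. Rational domains, and their comparison with the recursion for correction terms, come from \cite{LL}. For $S^3$, the analogue of Lemma~\ref{lem:kernel} is in \cite{MOST}, and Lemma~\ref{lem:rect} is close to arguments in \cite{MOS,Sa}. The last step adapts the use of the conjugate diagram by Ni and Wu \cite[\S3]{NW}; see also \cite{Z1}. All of these steps are proved here.
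\end{remark}

\subsection{Outline}
Section~\ref{sec:comb} defines the combinatorial complex and states four propositions, which identify its differential and its three gradings with those of Floer theory. Section~\ref{sec:back} lists the foundational facts we use. Section~\ref{sec:proof} constructs grid diagrams and proves the propositions, and with them Theorem~\ref{thm:main}.

\section{A combinatorial model for $CF^-(L(p,q),K)$}\label{sec:comb}

Let $L(p,q)$ be $-p/q$ surgery on the unknot. Only $q \bmod p$ matters, so we take $0<q<p$. Fix $n\geq1$, put $N=pn$, and let
\[
T=\R^2/\Lambda,\qquad \Lambda=\Z(N,0)+\Z(qn,n).
\]
This is the torus of \cite{BGH}, in coordinates which make their slanted circles vertical. The lattice $\Lambda$ meets each axis in the multiples of $N$, so horizontal and vertical circles have length $N$. We obtain $L(p,q)$ by attaching a solid torus $V_\alpha$ below $T$ with horizontal meridians, and a solid torus $V_\beta$ above $T$ with vertical meridians.

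The horizontal lines of integer height project to $n$ circles $\vec\alpha$, which cut $T$ into $n$ \emph{rows}. The integer vertical lines project to circles $\vec\beta=\{\beta_0,\dots,\beta_{n-1}\}$, numbered from left to right, which cut $T$ into $n$ \emph{columns}. Together they tile $T$ by unit squares.

\begin{definition}
A \emph{(twisted toroidal) grid diagram} is a tuple $G_K=(T,\vec\alpha,\vec\beta,\OO,\XX)$, where each of $\OO$ and $\XX$ is a set of centers of squares with one point in each row and one in each column. We write $O_j$ for the point of $\OO$ in the column to the right of $\beta_j$.
\end{definition}

Join $\XX$ to $\OO$ in each row by an arc in a meridian disk of $V_\alpha$, and $\OO$ to $\XX$ in each column by an arc in a meridian disk of $V_\beta$. A link assembled in this way from arcs in distinct meridian disks is in \emph{grid position}. We assume that the link is a knot $K$.

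\subsection{The chain complex}
A \emph{generator} $\x$ is a set of $n$ vertices, its \emph{components}, with one on each $\alpha$ circle and one on each $\beta$ circle. Finite sets of points will also be regarded as formal sums. An \emph{empty rectangle} from $\x$ to $\y$ is an embedded rectangle in $T$ whose lower left and upper right corners form $\x\setminus\y$, whose other corners form $\y\setminus\x$, and whose interior misses $\x\cup\y$. These are the admissible parallelograms of \cite{BGH}. Let $C^-(G_K)$ be the free $\Z_2[U_0,\dots,U_{n-1}]$-module on the generators, with
\[
\partial^-\x=\sum_{\y}\sum_{R}U_0^{n_{O_0}(R)}\cdots U_{n-1}^{n_{O_{n-1}}(R)}\,\y .
\]
Here $R$ runs over the empty rectangles from $\x$ to $\y$, and $n_z(R)$ is the multiplicity of $R$ at $z$.

\begin{proposition}\label{prop:d}
The grid diagram $G_K$ is an admissible Heegaard diagram for $K$, and its Floer complex is $(C^-(G_K),\partial^-)$.
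\end{proposition}

\subsection{Gradings}
Write $\Sf$, $\Mf$ and $\Af$ for the $\Spinc$, Maslov and Alexander gradings of Floer theory. Each $U_j$ lowers them by $0$, $2$ and $1$ respectively. We impose the same rule on $\Sp$, $\M$ and $\A$, so only generators need be considered.

\subsubsection{The $\Sp$ grading}
Let $c_j$ be the lower left corner of the square containing $O_j$, and let $\x_\OO=\{c_0,\dots,c_{n-1}\}$. Let $\sigma(\x)$ be the sum of the components of $\x$ in the group $T$. Define $\Sp(\x)\in\Z_p$ by
\[
\Sp(\x)=q-1+k,\qquad\text{where }\ \sigma(\x)-\sigma(\x_\OO)=(kn,0).
\]
If the components of $\x$ are written $(\tau(i)+nb_i,\,i)$, with $\tau$ a permutation of $\{0,\dots,n-1\}$, then $k$ is $\sum b_i$ minus the same sum for $\x_\OO$. This is the form used in \cite{BGH}.

\begin{proposition}\label{prop:S}
$\Sp=\Sf$.
\end{proposition}

\subsubsection{The $\M$ grading}
For $a,b\in\R^2$ let $\I(a,b)$ be $1$ if $a_1<b_1$ and $a_2<b_2$, and $0$ otherwise. Extend $\I$ bilinearly to formal sums. For $P\subset T$ let $\wt P$ be its preimage in $[0,N)^2$. Each of $0,\dots,N-1$ occurs exactly once as an abscissa and once as an ordinate in $\wt\x$, and the same holds for $\wt\OO$ with half-integers. Define
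\[
\M(\x)=\M_\OO(\x)=\frac1p\,\I(\wt\x-\wt\OO,\ \wt\x-\wt\OO)+d(p,q,q-1)+1 .
\]
The numbers $d(p,q,i)$, $i\in\Z_p$, are the correction terms of $L(p,q)$. By \cite[Proposition 4.8]{OSabs} they satisfy $d(1,0,0)=0$ and
\begin{equation}\label{eq:rec}
d(p,q,i)=\frac{pq-(2i+1-p-q)^2}{4pq}-d(q,\ p\bmod q,\ i\bmod q)\qquad(0\le i<p+q).
\end{equation}

\begin{proposition}\label{prop:M}
$\M=\Mf$.
\end{proposition}

\subsubsection{The $\A$ grading}
Define $\M_\XX$ in the same way, with $\XX$ in place of $\OO$, and set
\[
\A(\x)=\tfrac12\bigl(\M_\OO(\x)-\M_\XX(\x)-(n-1)\bigr).
\]

\begin{proposition}\label{prop:A}
$\A=\Af$.
\end{proposition}

\section{Background on the Floer homology of knots in rational homology spheres}\label{sec:back}

Let $(\Sigma,\vec\alpha,\vec\beta,\OO,\XX)$ be a $2n$-pointed Heegaard diagram for an oriented knot $K$ in a rational homology sphere $Y$. A \emph{domain} from $\x$ to $\y$ is an integer combination $D$ of regions with $\partial(\partial D\cap\vec\alpha)=\y-\x$. A \emph{rational domain} is allowed rational coefficients. At a vertex $z$, let $n_z(D)$ be the mean of the multiplicities of $D$ in the four quadrants. For a finite set $P$, let $n_P=\sum_{z\in P}n_z$. The diagram is \emph{admissible} if every nonzero domain from a generator to itself which vanishes on $\OO$ has multiplicities of both signs.

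The Floer differential of an admissible diagram counts unparametrized holomorphic disks of Maslov index $\mu=1$, with weights $\prod_j U_j^{n_{O_j}}$. As in \cite{BGH}, $CF^-(Y,K)$ denotes the resulting filtered complex. Its filtered homotopy type over $\Z_2[U]$, with $U$ acting as any $U_j$, is the knot invariant of \cite{OSrat}; for the extra basepoints see \cite[\S6]{OSlink} and \cite[\S2]{MOS}. We need three facts about disks. The domain of a holomorphic disk is nonnegative \cite{OSdisk}. Its index is
\begin{equation}\label{eq:index}
\mu(D)=e(D)+n_\x(D)+n_\y(D),
\end{equation}
where the Euler measure $e$ is additive and vanishes on squares \cite[\S4]{Li}. Finally, an empty rectangle contributes $1$ modulo $2$, by the Riemann mapping theorem (see \cite[\S3]{MOS}).

\subsection{$\Spinc$ and Maslov gradings}
These gradings depend only on $(\Sigma,\vec\alpha,\vec\beta,\OO)$, and we write $\Mf_\OO$ when the basepoints matter. The generator of $HF^-(S^3)$ has degree $0$. Properties (G1)--(G4) record the relative gradings and the standard behavior of the absolute gradings under changes of diagram. See \cite{OSdisk}, \cite[\S7]{OStri}, and for several basepoints \cite{OSlink,Z1} and \cite[\S6]{Z2}.

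\begin{enumerate}
\item[(G1)] Two generators have the same $\Spinc$ structure if and only if there is a domain $D$ from one to the other. In that case $\Mf(\x)-\Mf(\y)=\mu(D)-2n_\OO(D)$.
\item[(G2)] \emph{Handleslides.} Let $\vec\gamma$ be obtained from $\vec\beta$ by isotopies and handleslides missing $\OO$, with each $\gamma_j$ meeting $\beta_j$ twice and missing the other $\beta$ curves. Let $\Theta$ be the generator of $(\Sigma,\vec\beta,\vec\gamma,\OO)$ of highest relative grading. If a class in $\pi_2(\x,\Theta,\x')$ is a disjoint union of embedded triangles missing $\OO$, then $\x$ and $\x'$ have the same two gradings.
\item[(G3)] \emph{Conjugation.} Passing to $(-\Sigma,\vec\beta,\vec\alpha,\OO)$ preserves the Maslov grading of each generator and conjugates its $\Spinc$ structure. Thus (G2) applies to the $\alpha$ curves as well.
\item[(G4)] \emph{Adding a basepoint.} Inside a region, add an $\alpha$ and a $\beta$ circle bounding small disks which overlap in a bigon, and put a new basepoint in the bigon. Adjoining the initial vertex of the bigon to a generator preserves its $\Spinc$ structure and lowers its Maslov grading by $1$.
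\end{enumerate}

We also use the calculation of Ozsv\'ath and Szab\'o for the standard diagram of a lens space \cite[\S4.1]{OSabs}. It fixes the labeling of $\Spinc$ structures by $\Z_p$, which we take with the conventions of \cite{BGH}.

\begin{enumerate}
\item[(G5)] When $n=1$, the generator $c_0+(i-q+1,0)$ has $\Sf=i$ and $\Mf=d(p,q,i)$.
\end{enumerate}

\subsection{The Alexander grading}
Let $\wt{HFK}$ be the homology of the complex over $\Z_2$ which counts only disks missing $\OO\cup\XX$.

\begin{enumerate}
\item[(A1)] If $D$ is a rational domain from $\x$ to $\y$, then $\Af(\x)-\Af(\y)=n_\XX(D)-n_\OO(D)$. Both sides are the rational linking number of $\partial D$ with $K$; see \cite[Lemma 2.5]{NW}.
\item[(A2)] The largest and smallest values of $\Af$ on $\wt{HFK}$ add up to $-(n-1)$. Indeed, $\wt{HFK}\cong\widehat{HFK}(Y,K)\otimes V^{\otimes(n-1)}$, where $V$ has two generators, in Alexander gradings $0$ and $-1$ \cite[\S2]{MOS}. The group $\widehat{HFK}(Y,K)$ is nonzero, and the Chern class normalization of $\Af$ is the one which makes it symmetric about $0$; see \cite[\S8]{OSlink} and \cite[\S4]{Ni}.
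\item[(A3)] The group $\wt{HFK}$, bigraded by $(\Mf_\OO,\Mf_\XX)$, depends only on $Y$, the oriented knot $K$, and $n$. This is invariance under Heegaard moves missing both sets of basepoints; see \cite{OSlink,Z1}.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Existence of grid diagrams}

\begin{proposition}
Every oriented link in $L(p,q)$ is isotopic to one in grid position, described by a grid diagram.
\end{proposition}

\begin{proof}
Let $T_1$ be the torus $T$ for $n=1$. Move the link off the cores of $V_\alpha$ and $V_\beta$, into $T_1\times\R$, and project it generically to $T_1$. Turn each crossing so that the lower strand is horizontal and the upper strand is vertical. Replace the remaining arcs by fine staircases, and perturb so that no two segments lie on the same horizontal or vertical circle. Push each horizontal segment into the meridian disk of $V_\alpha$ bounded by its circle, and each vertical segment likewise into $V_\beta$. The crossings are unchanged, so the link is now in grid position.

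Mark the initial points of the $n$ horizontal segments by $\XX$ and their terminal points by $\OO$. A horizontal or vertical circle of $T_1$ is determined by its coordinate modulo $1$. Reparametrize each axis by an increasing map $f$ with $f(t+1)=f(t)+n$ which takes the coordinates of the marked circles onto $\Z+\frac12$. This identifies $T_1$ with $T$, respects both families of meridians, and gives a grid diagram.
\end{proof}

\subsection{Identification of the differentials}
Regard a rational combination $D$ of squares as a $\Lambda$-periodic function, with value $D(i,j)$ on the square whose lower left corner is $(i,j)$. Let $\delta D$ be the formal sum of vertices of $T$ in which $(i,j)$ has coefficient
\[
D(i,j)-D(i-1,j)-D(i,j-1)+D(i-1,j-1).
\]
Then $D$ goes from $\x$ to $\y$ exactly when $\delta D=\x-\y$.

\begin{lemma}\label{lem:basic}
\textup{(a)} If $\delta D=0$, then $n_\x(D)=n_\OO(D)=\area(D)/N$ for every generator $\x$.

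\textup{(b)} If there is an (integral) domain from $\x$ to $\y$, then $\sigma(\x)=\sigma(\y)$.
\end{lemma}

\begin{proof}
(a) The hypothesis gives $D(i,j)=f(i)+g(j)$. For $\lambda\in\Lambda$ the quantity $f(i+\lambda_1)-f(i)=g(j)-g(j+\lambda_2)$ is constant, and it is zero because $f$ is bounded. Since $p$ and $q$ are coprime, $f$ and $g$ have period $n$. So $D$ is a combination of rows and columns. On a row or a column all three quantities equal $1$.

(b) Summation in $T$ sends $\delta$ of a unit square to zero.
\end{proof}

\begin{lemma}\label{lem:rect}
A domain $D\ge0$ from $\x$ to $\y$ has $n_\x(D)+n_\y(D)=1$ if and only if it is an empty rectangle.
\end{lemma}

\begin{proof}
An empty rectangle clearly satisfies the equation. Conversely, assume the equation. If $\x=\y$, its left side is the even number $2n_\OO(D)$. By Lemma~\ref{lem:basic}(b), $\x$ and $\y$ cannot differ in just one component. So $\delta D=\pm1$ at four or more vertices, and each contributes at least $\frac14$. Hence there are exactly four such \emph{corners}. At each of them $D$ is $1$ in one quadrant and $0$ in the others, and $D$ vanishes around each point of $\x\cap\y$. In particular,
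\begin{equation}\label{eq:quarter}
n_z(D)\le\tfrac14\qquad\text{for all }z\in\x\cup\y .
\end{equation}

The jump of $D$ across a grid circle can change only at a corner. It is therefore zero on the circles through $\x\cap\y$. On each of the other four circles, it is $\pm1$ on one arc between the two corners and zero on the other arc. Thus $\partial D$ consists of four arcs and turns left at every corner, so it is a single closed curve. Being null-homologous, it lifts to the boundary of a rectangle $R\subset\R^2$. Translate so that $R=[0,w]\times[0,h]$, where $0<w,h<N$. Then $D$ differs from the projection of $R$ by a constant. We have $D(0,0)=1$. The jumps across the bottom and left sides give $D(i,0)\ge1$ for $0\le i<w$ and $D(0,j)\ge1$ for $0\le j<h$.

Suppose that the interior of $R$ contains a lift $(i,j)$ of a point of $\x\cup\y$, and take $i+j$ least. Then $\delta D$ vanishes on $(0,i]\times(0,j-1]$. Summing it over $(0,k]\times(0,j-1]$ gives
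\[
D(k,j-1)=D(k,0)+D(0,j-1)-D(0,0)\ge1\qquad(k=i-1,\ i),
\]
contrary to \eqref{eq:quarter}. So there is no such lift. In particular $\Lambda$ meets $[0,w)\times[0,h)$ only at the origin. The projection of $R$ therefore has multiplicity $1$ on the square $(0,0)$, and equals $D$. Finally, if $R$ met a nontrivial translate $R+\lambda$, it would contain a corner of that translate. There $n_z(D)\geq\frac12$, again contrary to \eqref{eq:quarter}. So $R$ embeds in $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:d}]
By construction $G_K$ is a Heegaard diagram for $K$. A domain with $\delta D=0$ and $n_\OO(D)=0$ has signed area zero by Lemma~\ref{lem:basic}(a), so the diagram is admissible. By \eqref{eq:index} and Lemma~\ref{lem:rect}, the nonnegative domains of index one are the empty rectangles. Each contributes $1$.
\end{proof}

\subsection{Identification of the gradings}

\subsubsection{A formula for domains}

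\begin{lemma}\label{lem:kernel}
We have $\M(\x_\OO)=d(p,q,q-1)-(n-1)$. For any generators $\x,\y$ there is a rational domain from $\x$ to $\y$, and every such $D$ satisfies
\begin{equation}\label{eq:rel}
\M(\x)-\M(\y)=n_\x(D)+n_\y(D)-2n_\OO(D).
\end{equation}
\end{lemma}

\begin{proof}
Define a symmetric bilinear form on formal sums of points of $\R^2$ by
\[
\langle a,b\rangle=\tfrac14\sgn(a_1-b_1)\sgn(a_2-b_2),\qquad \sgn(0)=0 .
\]
If $a$ and $b$ differ in both coordinates, then $\frac12(\I(a,b)+\I(b,a))=\langle a,b\rangle+\frac14$. This applies to any two distinct points of $\wt\x-\wt\OO$. The $2N$ coefficients $\pm1$ of that sum add up to zero, so their products over ordered pairs of distinct points add up to $-2N$. Hence
\begin{equation}\label{eq:quad}
\M(\x)=\frac1p\langle\wt\x-\wt\OO,\ \wt\x-\wt\OO\rangle-\frac n2+d(p,q,q-1)+1 .
\end{equation}
Now $\wt\x_\OO-\wt\OO$ is a sum of $N$ terms $c-O$, where $O$ is the center and $c$ the lower left corner of a square. Different terms are orthogonal, because the four pairings involved are equal. Each term pairs with itself to $-\frac12$. This gives the value of $\M(\x_\OO)$.

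For $a\in\Z^2$, the function $\langle a,\cdot\,\rangle$ is constant on open unit squares, its value at a vertex is the mean of the four adjacent values, and $\delta\langle a,\cdot\,\rangle=a$ in the plane. So
\[
E(z)=\langle\wt\x-\wt\y,\ z\rangle
\]
is the multiplicity function of a planar $2$-chain with $\delta E=\wt\x-\wt\y$. It vanishes outside $[0,N-1]^2$, since there one of the two signs is constant, and $\wt\x$ and $\wt\y$ have the same abscissas and the same ordinates. Let $D$ be $1/p$ times the projection of $E$ to $T$. Then $\delta D=\x-\y$ and $n_z(D)=\frac1p\langle\wt\x-\wt\y,\wt z\rangle$. Therefore
\[
n_\x(D)+n_\y(D)-2n_\OO(D)=\frac1p\langle\wt\x-\wt\y,\ \wt\x+\wt\y-2\wt\OO\rangle=\M(\x)-\M(\y),
\]
by \eqref{eq:quad}. By Lemma~\ref{lem:basic}(a), any other rational domain from $\x$ to $\y$ gives the same value.
\end{proof}

\subsubsection{The $\Spinc$ and Maslov gradings}
For $i\in\Z_p$ put
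\[
v_i=c_0+\bigl((i-q+1)n,\,0\bigr),\qquad \x^i=\{v_i,c_1,\dots,c_{n-1}\}.
\]
The $v_i$ are the $p$ intersection points of the two grid circles through $c_0$, and $\x^{q-1}=\x_\OO$. We evaluate both kinds of grading on the generators $\x^i$.

\begin{lemma}\label{lem:comb}
$\Sp(\x^i)=i$ and $\M(\x^i)=d(p,q,i)-(n-1)$.
\end{lemma}

\begin{proof}
The first claim is immediate from the definition. The second holds for $i=q-1$ by Lemma~\ref{lem:kernel}. For $0\le i<p$, subtracting two instances of \eqref{eq:rec} gives
\[
d(p,q,i+q)-d(p,q,i)=\frac{p-1-2i}{p}.
\]
As $q$ generates $\Z_p$, it is enough to show that $\M(\x^{i+q})-\M(\x^i)$ has the same value.

The two circles through $c_0$ cut $T$ into $p$ squares of side $n$. Let $Q_k$ be the one whose upper corners are $v_{k-1},v_k$, from left to right. Its lower corners are $v_{k+q-1},v_{k+q}$, so $O_0\in Q_0$. With $e_k$ the formal difference $v_{k+q}-v_k$, we have $\delta Q_k=e_{k-1}-e_k$ and $\sum_k e_k=0$. It follows that
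\[
D=\sum_{m=0}^{p-1}\frac mp\,Q_{i-m}
\]
satisfies $\delta D=e_i=\x^{i+q}-\x^i$. For $j\geq1$, the points $c_j$ and $O_j$ are interior to the same $Q_k$, and their contributions to \eqref{eq:rel} cancel. The four values of $m$ around $v_i$ are $0,\,p-1,\,q,\,q-1$. Those around $v_{i+q}$ are $0,\,p-1,\,p-q,\,p-q-1$. The value at $O_0$ is $i$. So \eqref{eq:rel} gives $\frac{4p-4}{4p}-\frac{2i}p$, as required.
\end{proof}

\begin{lemma}\label{lem:floer}
$\Sf(\x^i)=i$ and $\Mf(\x^i)=d(p,q,i)-(n-1)$.
\end{lemma}

\begin{proof}
Forget $\XX$. We shrink every curve except the two through $c_0$. For $j=1,\dots,n-1$ in turn, slide $\beta_j$ over $\beta_{j+1}$, where $\beta_n=\beta_0$, across the column between them. The result is a circle $\gamma_j$ bounding a disk whose only basepoint is $O_j$. After moving $O_j$ toward $c_j$ inside its square, we may take $\gamma_j$ to be a small round circle about $c_j$, as in Figure~\ref{fig:tri}. Let $\gamma_0$ be a copy of $\beta_0$ just to its right, with a small finger which crosses $\beta_0$ and passes to the left of $v_i$.

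\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1]
\fill[black!20] (0,0) -- (-1,0) arc (180:270:1) -- cycle;
\draw (-1.7,0) -- (1.7,0) node[right] {$\alpha$};
\draw (0,-1.45) -- (0,1.3) node[above] {$\beta_j$};
\draw (0,0) circle (1);
\node at (1.0,0.85) {$\gamma_j$};
\node at (0.42,0.42) {$O_j$};
\fill (0,0) circle (1.5pt) node[below right] {$c_j$};
\fill (-1,0) circle (1.5pt) node[above left] {$c_j'$};
\fill (0,-1) circle (1.5pt) node[below right] {$\theta_j$};
\end{tikzpicture}
\caption{The triangle at $c_j$, for $j\ge1$.}\label{fig:tri}
\end{figure}

Immediately to the left of each component of $\x^i$ there is now a bigon between $\beta_j$ and $\gamma_j$, containing no basepoint. Its boundary runs upward along $\beta_j$, so its lower vertex $\theta_j$ has the higher grading. Thus $\Theta=\{\theta_0,\dots,\theta_{n-1}\}$. An $\alpha$ circle bisects each bigon, meeting $\gamma_j$ at a point $c_j'$. The lower halves are disjoint triangles, and they form a class in $\pi_2(\x^i,\Theta,\x')$ with $\x'=\{c_0',\dots,c_{n-1}'\}$. By (G2), $\x'$ has the same gradings as $\x^i$.

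In $(T,\vec\alpha,\vec\gamma,\OO)$, the region containing $O_j$, for $j\ge1$, occupies the upper right quadrant at $c_j'$, just as it did at $c_j$. This quadrant is preserved when the two coordinates are interchanged. So by (G3) we may repeat the construction on the $\alpha$ curves, with rows in place of columns. Afterwards each $O_j$ with $j\geq1$ lies in a bigon formed by two small circles which meet no other curve. The bigon occupies the upper right quadrant at a component of the new generator, so that component is its initial vertex. The remaining two curves, with $O_0$, form the diagram of (G5), and the remaining component corresponds to $v_i$. Now apply (G5), and then (G4) $n-1$ times.
\end{proof}

\begin{proof}[Proof of Propositions~\ref{prop:S} and~\ref{prop:M}]
Let $\x$ be any generator and let $i=\Sf(\x)$. By Lemma~\ref{lem:floer} and (G1) there is a domain $D$ from $\x$ to $\x^i$. Lemma~\ref{lem:basic}(b) gives $\Sp(\x)=\Sp(\x^i)=i$. By \eqref{eq:rel}, \eqref{eq:index} and (G1),
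\[
\M(\x)-\M(\x^i)=\mu(D)-2n_\OO(D)=\Mf(\x)-\Mf(\x^i).
\]
Finally $\M(\x^i)=\Mf(\x^i)$, by Lemmas~\ref{lem:comb} and~\ref{lem:floer}.
\end{proof}

\subsubsection{The Alexander grading}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Lemma~\ref{lem:kernel} and Proposition~\ref{prop:M} apply equally to $\OO$ and to $\XX$. Any two generators are joined by a rational domain $D$, and subtracting the two versions of \eqref{eq:rel} gives
\[
\A(\x)-\A(\y)=n_\XX(D)-n_\OO(D).
\]
By (A1), $\A-\Af$ is a constant.

The diagram $(-T,\vec\beta,\vec\alpha,\XX,\OO)$ presents the same oriented manifold as $G_K$, and the same oriented knot: it still runs from $\XX$ to $\OO$ in $V_\alpha$ and from $\OO$ to $\XX$ in $V_\beta$. It has the same generators and the same empty rectangles. By (G3), its two Maslov gradings are those of $G_K$ in the opposite order. Hence, by (A3), $\wt{HFK}$ has equal ranks in bidegrees $(a,b)$ and $(b,a)$. The largest and smallest values of $\M_\OO-\M_\XX=\Mf_\OO-\Mf_\XX$ on $\wt{HFK}$ are therefore opposite, and those of $\A$ add up to $-(n-1)$. By (A2) the same is true of $\Af$, so the constant is zero.
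\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
In \cite{BGH} the last constant is treated by exchanging $\OO$ and $\XX$ alone. That reverses $K$, and by itself it appears to show only that the constants for $K$ and $-K$ are opposite. Exchanging $\vec\alpha$ and $\vec\beta$ as well restores the orientation of $K$, which is why the argument above determines the constant.
\end{remark}

\end{document}
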